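\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cU}{{\cal U}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gj}{{\mathfrak j}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{center}
\large \bf Fano double spaces of index two:\\
a codimension estimate of the optimal order
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
We study the double covers $V\to\PP^{M+1}$ branched over hypersurfaces of degree $2M$. For $M\geqslant 120$ we prove that, outside a closed subset of codimension at least $\binom{3M-70}{2M}$ in the parameter space, $V$ is factorial and terminal, and the only Mori fibre spaces birational to $V$ are $V$ itself and those given by its pencils of hyperplane sections. The previous estimate, due to Pukhlikov, is quadratic in $M$. The new one is at least a fixed positive fraction of the dimension of the parameter space, so it is optimal up to a constant factor. The proof rests on an inequality for valuations of divisors on a double space, obtained from multiplier ideals on the projective space, which remains valid at points of very high multiplicity on the branch hypersurface.

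Bibliography: 20 items.
\end{quote}

14E05, 14E07, 14F18\vspace{0.3cm}

{\bf 1. Statement of the main result.} We work over $\CC$. Write $\PP=\PP^{M+1}$ and let $\cW$ be the space of hypersurfaces of degree $2M$ in $\PP$, so that
$$
\dim\cW=\binom{3M+1}{2M}-1.
$$
A hypersurface $W=\{f=0\}\in\cW$ defines the double space $\sigma\colon V\to\PP$ with the equation $y^2=f$. Its canonical class is $-2H$, where $H$ is the pull back of the hyperplane class. For a linear subspace $P\subset\PP$ of codimension 2, let $\pi_P\colon V\dashrightarrow\PP^1$ be the map given by the hyperplanes through $P$. It is resolved by the blow up $\varphi_P\colon V_P\to V$ of $\sigma^{-1}(P)$.

Pukhlikov \cite{P19} proved that for $M\geqslant 7$ the maps $\pi_P$ account for all rationally connected fibrations of $V$, provided that $V$ has only quadratic singularities of rank $\geqslant 8$ and satisfies two further conditions of general position. For $M\geqslant 8$ his lower bound for the codimension of the set of hypersurfaces left out is
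$$
\tfrac12(M-5)(M-4)+1.
$$
We replace this bound by
$$
\gamma(M)=\binom{3M-70}{2M}.
$$

{\bf Theorem 1.} {\it Let $M\geqslant 120$. There is a Zariski open set $\cU\subset\cW$ with
$$
\codim((\cW\setminus\cU)\subset\cW)\geqslant\gamma(M)>6^{-71}\dim\cW
$$
such that for every $W\in\cU$ the double space $V$ is a factorial terminal Fano variety with $\Pic V=\ZZ H$, and the following holds.

{\rm (i)} Let $\lambda\colon Y\to S$ be a surjective morphism of normal projective varieties, where $\dim S\geqslant 1$ and the general fibre is irreducible and uniruled. If $\chi\colon V\dashrightarrow Y$ is birational, then $\lambda\circ\chi=\beta\circ\pi_P$ for some $P$ and some isomorphism $\beta\colon\PP^1\to S$.

{\rm (ii)} Any birational map from $V$ to a $\QQ$-factorial terminal Fano variety of Picard number $1$ is an isomorphism.

{\rm (iii)} If $\chi\colon V\dashrightarrow V'$ is a birational map to a Mori fibre space $V'/S'$ with $\dim S'\geqslant 1$, then for some $P$ the map $\chi\circ\varphi_P$ is an isomorphism of the fibre spaces $V_P/\PP^1$ and $V'/S'$.}

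In particular, for $W\in\cU$ the variety $V$ is not rational, is not birational to a conic bundle, and satisfies $\mathop{\rm Bir}V=\mathop{\rm Aut}V$. The second inequality of the theorem is elementary:
\begin{equation}\label{ratio}
\gamma(M)\Big/\binom{3M+1}{2M}=\prod_{j=M-69}^{M+1}\frac{j}{2M+j}>6^{-71}.
\end{equation}
The product tends to $3^{-71}$, so $\gamma(M)$ has the order of $(27/4)^M/\sqrt M$.

This order is the best possible. Indeed, if $W$ is general among the hypersurfaces with a point of multiplicity $2M-2$, then the preimages of the lines through that point are rational curves, and (i) fails. Therefore the complement of any open set with the property (i) has codimension at most $\binom{3M-2}{M+1}<\frac{8}{27}\binom{3M+1}{2M}$. We do not determine the best constant, and for $7\leqslant M<120$ we do not improve on \cite{P19}.

An estimate of this size allows one to prescribe the singularities.

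{\bf Corollary 1.} {\it Let $M\geqslant 120$, and let $Z\subset\PP$ be any closed subscheme imposing fewer than $\gamma(M)$ conditions on forms of degree $2M$. Then a general $W\supset Z$ belongs to $\cU$. This applies to a general hypersurface with a point of given multiplicity $m\leqslant 2M-320$, and to a general hypersurface singular along a linear subspace of codimension $76$.}

{\bf Proof of the corollary.} A linear subspace of $\cW$ of codimension less than $\gamma(M)$ meets $\cU$. The point imposes $\binom{M+m}{M+1}\leqslant(2/3)^{321}\binom{3M+1}{2M}$ conditions, which is less than $\gamma(M)$ by (\ref{ratio}). The subspace imposes at most $77\binom{3M-75}{2M}\leqslant 77\cdot 3^{-5}\gamma(M)$ conditions. Q.E.D.\vspace{0.3cm}

{\bf 2. Conditions of regularity.} From now on $M\geqslant 120$. A {\it valuation} means a positive integer multiple $v=q\ord_E$ of the valuation of a prime divisor $E$ over the variety in question. Its log discrepancy is $A(v)=q(a(E)+1)$. The restriction of a valuation to a subfield is again a valuation, or is trivial; in the trivial case we set $A=0$. For an ideal sheaf $\gb$ and an effective $\QQ$-divisor $\Gamma$ on a smooth variety $\Pi$, the pair $(\Pi,\gb^c+\Gamma)$ is log canonical if $c\,v(\gb)+v(\Gamma)\leqslant A(v)$ for all $v$. The {\it Rees valuations} of $\gb$ are given by the components of the divisor which $\gb$ defines on its normalized blow up. Every irreducible component of the zero set of $\gb$ is the centre of a Rees valuation.

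Let $\Pi=\PP^N$ with $N\leqslant M+1$, and let $\cF_N$ be the vector space of forms of degree $2M$ on $\Pi$. For $f\in\cF_N$ let $\gj_f\subset\cO_\Pi$ be the ideal generated by the partial derivatives of $f$, and $\overline{\gj}_f$ its integral closure. Set
$$
\kappa(f)=\codim\big(H^0(\Pi,\overline{\gj}_f(2M))\subset\cF_N\big),\qquad
b(n)=\frac1{36}\binom{3n}{n}.
$$
We call a non-zero ideal $\gb\subset\cO_\Pi$ {\it admissible} if $\gb(59)$ is globally generated. For $N\in\{M,M+1\}$ we say that a non-zero form $f\in\cF_N$, or the hypersurface $W=\{f=0\}\subset\Pi$, is {\it regular} if the following three conditions hold.

(R1) $\kappa(f)<b(N-36)$.

(R2) Let $w$ be a Rees valuation of an admissible ideal, with the centre of codimension $\leqslant 59$, and let $\ell$ be a general linear form. Then the image of $f/\ell^{2M}$ in the residue field of $w$ is not a square (in particular, it is not zero).

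(R3) If $\gb$ is admissible, $c\in\{\frac1{30},\frac1{24}\}$ and $(\Pi,\gb^c)$ is log canonical, then $(\Pi,\gb^c+\frac12W)$ is log canonical.

{\bf Theorem 2.} {\it There is an open set $\cU\subset\cW$, with the complement of codimension at least $\gamma(M)$, such that every $W\in\cU$ is regular, together with all its hyperplane sections.}

{\bf Theorem 3.} {\it If $W\in\cW$ and all its hyperplane sections are regular, then $V$ has all the properties listed in Theorem 1.}

These two theorems give Theorem 1. Theorem 3 is proved in Sections 3--7 and Theorem 2 in Section 8.

To treat $V$ and its hyperplane sections together, we write $\sigma\colon X\to\Pi$ for the double cover branched over a regular hypersurface $W\subset\Pi$, and $\tau$ for its Galois involution. The next fact is shown in Section 4.

{\bf Proposition 1.} {\it The variety $X$ is factorial and terminal, $\Pic X=\ZZ H$, and $\codim(\Sing X\subset X)\geqslant 37$. Every valuation with the centre in $\Sing X$ has log discrepancy greater than $35$.}\vspace{0.3cm}

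{\bf 3. The method of maximal singularities.} Fix $W$ as in Theorem 3. For a subspace $P$ of codimension 2 write $V^+=V_P$ and $K^+=K_{V^+}$. The variety $V^+$ is a Cartier divisor in $V\times\PP^1$. It is flat over $\PP^1$, and its fibres $F$ are hyperplane sections of $V$, so Proposition 1 applies to all of them. Thus $V^+$ is a local complete intersection which is smooth in codimension 3, hence factorial \cite{CL}. It is terminal because all its fibres are. The scheme $\sigma^{-1}(P)$ is irreducible and reduced, since its class generates the class group of $F$. Denoting the exceptional divisor by $E_P$, we get
$$
\Pic V^+=\ZZ H\oplus\ZZ F,\qquad F=H-E_P,\qquad -K^+=H+F.
$$
So $V^+/\PP^1$ is a Mori fibre space. The following two statements are proved in Section 7.

{\bf Theorem 4.} {\it Let $\Sigma\subset|2nH|$, $n\in\frac12\ZZ_{>0}$, be a mobile linear system on $V$. If the pair $(V,\frac1n\Sigma)$ is not canonical, then $\mult_{\sigma^{-1}(P)}\Sigma>n$ for some linear subspace $P\subset\PP$ of codimension $2$.}

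{\bf Theorem 5.} {\it For every $P$ and every mobile linear system $\Sigma^+\subset|-mK^++lF|$ with $m\geqslant 1$, the pair $(V^+,\frac1m\Sigma^+)$ is canonical.}

{\bf Proof of Theorem 3.} Let $\Sigma\subset|2nH|$ be mobile. If $\nu=\mult_{\sigma^{-1}(P)}\Sigma$, then the strict transform $\Sigma^+$ lies in $|-mK^++lF|$ with $m=2n-\nu\geqslant 0$ and $l=2(\nu-n)$. By Theorems 4 and 5, one of the following cases takes place:

(a) $(V,\frac1n\Sigma)$ is canonical, and $K_V+\frac1n\Sigma\sim_\QQ 0$;

(b) for some $P$ the pair $(V^+,\frac1m\Sigma^+)$ is canonical, and $K^++\frac1m\Sigma^+\sim_\QQ\frac lmF$ with $l,m>0$;

(c) for some $P$ we have $\Sigma^+\subset|lF|$.

To prove (i), let $\Sigma$ come from a very ample system on $S$. Take a smooth model $\widetilde Y$ dominating $Y$ and $V$ in the case (a), or $Y$ and $V^+$ in the case (b). In both cases the sum of $K_{\widetilde Y}$ and a $\QQ$-divisor pulled back from $S$ is $\QQ$-linearly equivalent to an effective divisor. This is impossible, as the general fibre of $\widetilde Y\to S$ is uniruled. So (c) holds, and $\lambda\circ\chi=\beta\circ\pi_P$ for a surjective morphism $\beta\colon\PP^1\to S$. The general fibre of $\lambda$ is irreducible and $S$ is normal, so $\beta$ is an isomorphism.

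To prove (ii) and (iii), let $\pi'\colon V'\to S'$ be a Mori fibre space birational to $V$, where $S'$ may be a point. Let $\Sigma$ come from a very ample complete system $|-m'K_{V'}+\pi'^*L|$ with $L$ ample. Then (c) is impossible. The Noether--Fano criterion \cite[Theorem 4.2]{Co}, \cite[Section 13.1]{Ma} says that a birational map of Mori fibre spaces is an isomorphism of fibre spaces if the pair formed in this way is canonical and its adjoint class is nef. Hence $V'/S'$ is isomorphic to $V/{\rm point}$ via $\chi$ in the case (a), and to $V^+/\PP^1$ via $\chi\circ\varphi_P$ in the case (b). Q.E.D.\vspace{0.3cm}

{\bf 4. The exponents of a valuation.} Let $E$ be a prime divisor on a smooth model $Y\to\Pi=\PP^N$, and $t$ a uniformizer of $\cO_{Y,E}$. The stalk $\Omega$ of $\Omega^1_Y(\log E)$ at the generic point of $E$ is a free $\cO_{Y,E}$-module of rank $N$. The pull back of $\Omega^1_\Pi$ is a submodule of $\Omega$, with elementary divisors
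$$
t^{\alpha_1},\dots,t^{\alpha_N},\qquad \alpha_1\geqslant\dots\geqslant\alpha_N\geqslant 0.
$$
We call the integers $\alpha_i$ the {\it exponents} of $\ord_E$. The exponents of $q\ord_E$ are by definition $q\alpha_i$. Set
$$
S_r(v)=\alpha_1+\dots+\alpha_r.
$$
For a linear projection $\pi\colon\Pi\dashrightarrow\PP^{N-r}$, let $v_\pi$ be the restriction of $v$ to $\CC(\PP^{N-r})$. Its log discrepancy is always taken with respect to $\PP^{N-r}$.

{\bf Lemma 1.} {\it {\rm (i)} $A(v)=S_N(v)$, and the number of positive exponents is the codimension of the centre of $v$.

{\rm (ii)} For every non-zero $f\in\cF_N$ we have $v(f)\leqslant v(\gj_f)+\alpha_1$.

{\rm (iii)} For a general projection $\pi\colon\Pi\dashrightarrow\PP^{N-r}$ we have $A(v_\pi)=A(v)-S_r(v)$.}

{\bf Proof.} We may assume that $v=\ord_E$. Let $x_1,\dots,x_N$ be coordinates on a general affine chart.

(i) The order of $dx_1\wedge\dots\wedge dx_N$ in $\bigwedge^N\Omega$ is $a(E)+1$. The rank of $dx_1,\dots,dx_N$ modulo $t$ is the rank of the forms $d(x_i|_E)$, which is the dimension of the centre.

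(ii) We have $df/f\in\Omega$, and $t^{\alpha_1}\Omega$ is contained in the submodule spanned by the $dx_i$. So $v(\partial f/\partial x_i)\geqslant v(f)-\alpha_1$ for all $i$.

(iii) Let $\pi$ be given by general linear functions $z_1,\dots,z_{N-r}$, and let $\omega=dz_1\wedge\dots\wedge dz_{N-r}$. Such forms generate $\Omega_\Pi^{N-r}$ on the chart. Hence the order of $\omega$ in $\bigwedge^{N-r}\Omega$ is the least possible one, namely $\alpha_{r+1}+\dots+\alpha_N$. It remains to see that this order is $A(v_\pi)$. If $v_\pi$ is trivial, then $\omega|_E\neq 0$ and the order is zero. Otherwise $v_\pi=q\ord_{E'}$. Up to a unit, $\omega$ equals
$$
s^{a(E')+1}\,\frac{ds}{s}\wedge du_2\wedge\dots\wedge du_{N-r},
$$
where $s$ is a local equation of $E'$ and the $u_i$ give a transcendence basis of $\CC(E')$. The logarithmic form here has the non-zero residue $q\,du_2\wedge\dots\wedge du_{N-r}$ along $E$. So the order of $\omega$ is $q(a(E')+1)$. Q.E.D.

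{\bf Lemma 2.} {\it Let $\cT$ be a subspace of codimension less than $b(n)$ in the space of polynomials of degree $\leqslant 2n$ in $z_1,\dots,z_n$, and let ${\mathfrak t}$ be the ideal it generates. Then $({\mathbb A}^n,{\mathfrak t}^{1/2})$ is log canonical.}

{\bf Proof.} Assume that the pair is not log canonical at some point, which we take as the origin. A general one-parameter subgroup of the diagonal torus degenerates $\cT$ to a space $\cT_0$ of the same dimension, spanned by monomials. By semicontinuity of the log canonical threshold, the pair defined by $\cT_0$ is not log canonical either. By Howald's theorem \cite[Section 9.3.C]{La}, the point $(2,\dots,2)$ then lies outside the Newton polyhedron of $\cT_0$. So there are weights $w_1,\dots,w_n\geqslant 0$, not all zero, such that $\cT_0$ contains no monomial $z^a$ with
\begin{equation}\label{mon}
\sum w_ia_i\leqslant 2\sum w_i.
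\end{equation}
It suffices to show that (\ref{mon}) holds for at least $1/36$ of the $\binom{3n}{n}$ monomials of degree $\leqslant 2n$.

Set $w_0=0$ and normalize the weights by $\sum w_i=n+1$. Choose $(p_0,\dots,p_n)$ uniformly in the standard simplex. Then draw $2n$ independent indices from $\{0,\dots,n\}$ with the probabilities $p_i$, and let $a_i$ be the number of times $i$ is drawn. By the Dirichlet integral, each vector $(a_0,\dots,a_n)$ with the sum $2n$ has the probability
$$
\frac{(2n)!}{\prod a_i!}\cdot\frac{n!\prod a_i!}{(3n)!}=\binom{3n}{n}^{-1}.
$$
So the monomial $z_1^{a_1}\cdots z_n^{a_n}$ is uniformly distributed.

By Gr\"unbaum's theorem \cite{Gr}, a closed half-space containing the centroid of a convex body contains at least $1/{\rm e}$ of its volume. Thus $\sum w_ip_i\leqslant 1$ with probability $\geqslant 1/{\rm e}$. For such $p$, the number $\sum w_ia_i$ is a sum of $2n$ independent non-negative random variables with expectations $\leqslant 1$. By Feige's theorem \cite[Theorem 1]{Fe}, a sum of this kind is less than its expectation plus 1 with probability $\geqslant 1/13$. Hence $\sum w_ia_i<2n+1<2\sum w_i$ with probability at least $1/(13{\rm e})>1/36$. Q.E.D.

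{\bf Lemma 3.} {\it Let $1\leqslant r<N\leqslant M+1$, and let $f\in\cF_N$ satisfy $\kappa(f)<b(N-r)$. Then for every valuation $v$ on $\Pi$
$$
v(\gj_f)\leqslant 2(A(v)-S_r(v)),\qquad
A(v)-\tfrac12v(f)\geqslant S_r(v)-\tfrac12\alpha_1.
$$}

{\bf Proof.} Set $n=N-r\leqslant M$. Let $\pi$ be given by general linear forms $\ell_0,\dots,\ell_n$, and let $z_i=\ell_i/\ell_0$. Multiplication by $\ell_0^{2M}$ embeds the polynomials of degree $\leqslant 2n$ in $z_1,\dots,z_n$ into $\cF_N$. Those which become sections of $\overline{\gj}_f(2M)$ form a subspace $\cT$ of codimension less than $b(n)$. By Lemma 2, $v(\gj_f)\leqslant v_\pi({\mathfrak t})\leqslant 2A(v_\pi)$. Now apply Lemma 1, (iii) and (ii). Q.E.D.

{\bf Proof of Proposition 1.} Use Lemma 3 with $r=36$. If the centre of $v$ has codimension $\leqslant 36$, then $A(v)=S_{36}(v)$ and so $v(\gj_f)=0$. Hence $\Sing W$ has codimension $\geqslant 37$ in $\Pi$. It follows that $X$ is irreducible and normal, that it is factorial by Grothendieck's theorem \cite{CL}, and that $\Pic X=\ZZ H$ by the Lefschetz theorem.

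For a valuation $v$ on $X$ we write $A_X(v)$ for its log discrepancy on $X$. The symbols $A(v)$, $\alpha_i$, $S_r(v)$ will refer to its restriction to $\CC(\Pi)$. Since $K_X=\sigma^*(K_\Pi+\frac12W)$, Lemma 3 gives
\begin{equation}\label{AX}
A_X(v)=A(v)-\tfrac12v(W)\geqslant\tfrac12\alpha_1+\alpha_2+\dots+\alpha_{36}.
\end{equation}
If the centre lies in $\Sing X$, all these exponents are positive integers, so $A_X(v)>35$. In particular, $X$ is terminal. Q.E.D.

As $\alpha_{13}+\dots+\alpha_{36}\geqslant\alpha_{37}+\dots+\alpha_{60}$, the inequality (\ref{AX}) also gives
\begin{equation}\label{S60}
S_{60}(v)\leqslant 2A_X(v)-(\alpha_2+\dots+\alpha_{12}).
\end{equation}\vspace{0.1cm}

{\bf 5. Multiplier ideals on the projective space.} Let $\Theta$ be an effective $\QQ$-divisor on $\Pi=\PP^N$. Its multiplier ideal $\cJ(\Theta)$ consists of the functions $h$ with $v(h)>v(\Theta)-A(v)$ for all $v$. We use Nadel vanishing (also in the relative form), subadditivity, and the Bertini theorems for multiplier ideals; see \cite[Chapter 9]{La}.

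{\bf Lemma 4.} {\it {\rm (i)} $v(\cJ(\Theta))\leqslant v(\Theta)$ for all $v$.

{\rm (ii)} If $k$ is an integer and $\deg\Theta<k+1$, then $\cJ(\Theta)(k)$ is globally generated.

{\rm (iii)} The associated points of $\cO_\Pi/\cJ(\Theta)$ have codimension $\leqslant\deg\Theta$.

{\rm (iv)} If $\deg\Theta\leqslant k+1$ and $(\Pi,\Theta)$ is log canonical at all points of codimension $\leqslant k$, then it is log canonical.}

{\bf Proof.} (i) If $q\Theta$ is integral, then $\cO(-q\Theta)=\cJ(q\Theta)\subset\cJ(\Theta)^q$ by subadditivity.

(ii) By Nadel vanishing, $H^i(\cJ(\Theta)(k-i))=0$ for $1\leqslant i\leqslant N$. So $\cJ(\Theta)$ is $k$-regular in the sense of Castelnuovo and Mumford.

(iii) Suppose that there is an associated point of codimension $e>\deg\Theta$. Restrict to a general subspace $\PP^e$, and let $\cJ'=\cJ(\Theta)\cO_{\PP^e}=\cJ(\Theta|_{\PP^e})$. Then $\cO_{\PP^e}/\cJ'$ has a non-zero subsheaf with finite support, so $H^0((\cO_{\PP^e}/\cJ')(-1))\neq 0$. But $H^0(\cO_{\PP^e}(-1))=0$, and $H^1(\cJ'(-1))=0$ by Nadel vanishing. This is a contradiction.

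(iv) Apply (iii) to $(1-\varepsilon)\Theta$ for small $\varepsilon>0$. Q.E.D.

By definition, $v(\Theta)$ exceeds $v(\cJ(\Theta))$ by less than $A(v)$. On a double space $A(v)$ may be larger than $A_X(v)$ by a factor of order $M$, so we need a better bound. It comes from a relative version of the argument in (iii).

{\bf Proposition 2.} {\it Let $r$ be an integer with $\deg\Theta<r<N$, and let $p\in\Pi$ be a point. Let $\pi\colon\Pi\dashrightarrow\PP^{N-r}$ be a projection which is general with respect to $p$ and the support of $\Theta$. Then for all valuations $v$ whose centre contains $p$
\begin{equation}\label{rel}
v(\Theta)\leqslant v(\cJ(\Theta))+A(v)-A(v_\pi).
\end{equation}
Consequently, for every valuation $v$ on $\Pi$
\begin{equation}\label{appr}
v(\Theta)\leqslant v(\cJ(\Theta))+S_r(v).
\end{equation}}

{\bf Proof.} Fix a log resolution $\psi\colon\widetilde\Pi\to\Pi$ of $\Theta$. The closure $\Lambda$ of the fibre of $\pi$ through $p$ is a general $r$-plane through $p$. By Bertini's theorem, $\psi^{-1}(\Lambda\setminus\{p\})$ is smooth of dimension $r$. It is transversal to all strata of the normal crossing divisor formed by $\psi^*\Theta$ and the exceptional locus.

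Let $v_\pi=q\ord_{E'}$, where $E'$ is a smooth prime divisor on a smooth projective birational model $Y'\to\PP^{N-r}$. If $v_\pi$ is trivial, take $Y'=\PP^{N-r}$, $E'=0$ and $q=0$. Each point $s\in Y'$ determines an $r$-plane $\Lambda_s\subset\Pi$ containing the centre of the projection. Consider the $\PP^r$-bundle
$$
\rho\colon{\cal P}=\{(x,s)\in\Pi\times Y'\mid x\in\Lambda_s\}\to Y',
$$
which is birational to $\Pi$. Let $\Theta_{\cal P}$ be the pull back of $\Theta$. For a small rational $\varepsilon>0$ set
$$
\cJ'=\cJ({\cal P},\Theta_{\cal P}+(1-\varepsilon)\rho^*E'),\qquad
{\cal Q}=(\cJ(\Theta)\cO_{\cal P}+\cJ')/\cJ'.
$$
We claim that ${\cal Q}=0$ near $\rho^{-1}(s)$ for every $s\in Y'$ over $\pi(p)$.

Let $\widetilde{\cal P}={\cal P}\times_\Pi\widetilde\Pi$. It is locally cut out in $\widetilde\Pi\times Y'$ by the same $N-r$ equations as ${\cal P}$ in $\Pi\times Y'$. By the transversality above, $\widetilde{\cal P}$ and the preimages of all strata are smooth over $Y'$ at the points lying over $(x,s)$ with $x\neq p$. So near such a point $(x,s)$ the morphism $\widetilde{\cal P}\to{\cal P}$ is a log resolution of $\Theta_{\cal P}+\rho^*E'$. By adjunction, its relative canonical divisor is the pull back of $K_{\widetilde\Pi/\Pi}$. Computing $\cJ'$ on this resolution, we get $\cJ(\Theta)\cO_{\cal P}\subset\cJ'$ near $(x,s)$. Thus the support of ${\cal Q}$ meets $\rho^{-1}(s)$ in at most one point, and is finite over a neighbourhood of $s$.

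Since $\deg\Theta<r$, relative Nadel vanishing gives $R^1\rho_*(\cJ'(-1))=0$. Also $\rho_*\cO_{\cal P}(-1)=0$. Hence
$$
\rho_*({\cal Q}(-1))\subset\rho_*((\cO_{\cal P}/\cJ')(-1))=0.
$$
A sheaf with support finite over the base and with zero direct image is zero. This proves the claim.

The centre of $v$ on ${\cal P}$ contains a point $(p,s)$. By the claim,
$$
v(\cJ(\Theta))\geqslant v(\cJ')>v(\Theta)+(1-\varepsilon)q-A_{\cal P}(v).
$$
Near $(p,s)$ we have $K_{{\cal P}/\Pi}=\rho^*K_{Y'/\PP^{N-r}}$, so $A_{\cal P}(v)=A(v)-(A(v_\pi)-q)$. Letting $\varepsilon\to 0$, we obtain (\ref{rel}). For (\ref{appr}), take a point $p$ in the centre of $v$, take a general $\pi$, and use Lemma 1, (iii). Q.E.D.\vspace{0.3cm}

{\bf 6. The main inequality.} We return to the double cover $\sigma\colon X\to\Pi$ with a regular branch hypersurface. Passing from a divisor $D$ to its image $\sigma_*D$ costs a factor of two, unless $D$ and $\tau D$ have the same singularities. The condition (R2) makes it possible to recover most of this factor.

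{\bf Proposition 3.} {\it Let $D\sim_\QQ 2H$ be an effective $\QQ$-divisor on $X$, and let $\overline D=\sigma_*D$. Assume that $(\Pi,\frac\theta2\overline D)$ is log canonical, where $\theta\in\{1,\frac54\}$. Then for every valuation $v$ on $X$
$$
v(D)\leqslant\frac1\theta A_X(v)+\frac1{10}S_{60}(v).
$$}

{\bf Proof.} Write $S=S_{60}(v)$. We have $\deg\overline D=4$ and $\sigma^*\overline D=D+\tau D$. Take a rational number $0<\mu<15$ and set $\gb=\cJ(\mu\overline D)$. By Lemma 4, (ii), this ideal is admissible. By (\ref{appr}),
\begin{equation}\label{sum}
\mu\,v(D)+\mu\,v(\tau D)\leqslant v(\gb)+S.
\end{equation}
We first show that
\begin{equation}\label{half}
\mu\,v(D)\leqslant\tfrac12v(\gb)+\tfrac32S.
\end{equation}
If $v(D)\leqslant v(\tau D)$, this follows from (\ref{sum}). So assume that $v(D)>v(\tau D)$.

Write $kD=\{g=0\}$ with $g\in H^0(X,2kH)$. The trace $g+\tau^*g$ is a form on $\Pi$, and it is non-zero since $v(g)>v(\tau^*g)$. Let $\Delta=\frac1k\{g+\tau^*g=0\}$. Then
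$$
v(\Delta)=v(\tau D).
$$
Let $w$ be a Rees valuation of $\gb$ with the centre of codimension $\leqslant 59$. By (R2) it has a unique extension to $\CC(X)$, which is therefore $\tau$-invariant. Hence $w(\Delta)\geqslant w(D)=\frac12w(\overline D)$, and Lemma 4, (i) gives
$$
w(2\mu\Delta)\geqslant w(\mu\overline D)\geqslant w(\gb).
$$
Let $U\subset\Pi$ be the complement of the centres of the remaining Rees valuations, so that $\codim(\Pi\setminus U)\geqslant 60$. On the normalized blow up of $\gb$ over $U$, the pull back of $2\mu\Delta$ is greater than or equal to the divisor defined by $\gb$. Therefore
\begin{equation}\label{incl}
\cJ(2\mu\Delta)\subset\cJ(\gb)
\end{equation}
on $U$. Now $\cJ(\gb)=\cJ(\Theta)$, where $\Theta$ is half the sum of two general divisors in $|\gb(59)|$. As $\deg\Theta=59$, all associated points of $\cO_\Pi/\cJ(\gb)$ lie in $U$, by Lemma 4, (iii). So (\ref{incl}) holds on the whole of $\Pi$. Using Lemma 4, (i), and then (\ref{appr}) for $\Theta$, we get
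$$
2\mu\,v(\tau D)\geqslant v(\cJ(2\mu\Delta))\geqslant v(\cJ(\Theta))\geqslant v(\Theta)-S\geqslant v(\gb)-S.
$$
Together with (\ref{sum}), this proves (\ref{half}).

For any valuation $u$ on $\Pi$, Lemma 4, (i) and the assumption give $\frac\theta{30}u(\gb)\leqslant\frac\theta2u(\overline D)\leqslant A(u)$. So $(\Pi,\gb^{\theta/30})$ is log canonical, and by (R3)
$$
\tfrac{\theta}{30}\,v(\gb)\leqslant A(v)-\tfrac12v(W)=A_X(v).
$$
Substitute this into (\ref{half}) and let $\mu\to 15$. Q.E.D.\vspace{0.3cm}

{\bf 7. Exclusion of maximal singularities.} Centres of small codimension are handled by the classical technique, by means of the following bound. Degrees are taken with respect to $H$.

{\bf Lemma 5.} {\it Let $Z$ be an effective cycle of codimension $1$ or $2$ on $X$, and $B\subset X$ an irreducible subvariety of codimension $\leqslant 10$. Then $\mult_BZ\leqslant\frac12\deg Z$.}

{\bf Proof.} We use the following case of \cite[Proposition 5]{P02}: on a smooth hypersurface of degree $2M$ in $\PP^{36}$, an effective cycle of pure codimension $\leqslant 2$ and degree $d$ has multiplicity at most $d/2M$ along every subvariety of dimension $\geqslant 2$. By Proposition 1, the section of $W$ by a general $\PP^{36}$ is smooth. So the same bound holds on $W$ along subvarieties of codimension $\leqslant 10$.

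The ramification divisor $R\cong W$ is a Cartier divisor in $|MH|$. Let $B'$ be a component of $B\cap R$; it has codimension $\leqslant 10$ in $R$. We may assume that $Z$ is a subvariety containing $B$. If $Z\subset R$, then $\mult_BZ\leqslant\deg Z/2M$. Otherwise the cycle $Z\circ R$ on $R$ has degree $M\deg Z$, and
$$
\mult_BZ\leqslant\mult_{B'}Z\leqslant\mult_{B'}(Z\circ R)\leqslant\tfrac12\deg Z.
$$
Q.E.D.

{\bf Proof of Theorem 4.} Assume that $\mult_{\sigma^{-1}(P)}\Sigma\leqslant n$ for all $P$. We show that $(V,\frac1n\Sigma)$ is canonical. Passing to a symmetric power of $\Sigma$, we may assume that $n\geqslant 5$ is an integer. Let $D_1,D_2\in\Sigma$ be general, and set
$$
D=\tfrac1nD_1,\qquad \overline D=\sigma_*D,\qquad Z=D_1\circ D_2.
$$
Then $\deg Z=8n^2$. The divisor $D_1$ is reduced, so the coefficients of $\overline D$ are at most $2/n$.

{\it Step 1.} Let $\overline B\subset\PP$ be an irreducible subvariety of codimension 2 with $\mult_{\overline B}\overline D\geqslant 1$. The ideal $\cJ(2\overline D)$ is admissible. Its zero set contains $\overline B$ and contains no divisor, so $\overline B$ is the centre of one of its Rees valuations. By (R2), $\overline B\not\subset W$ and $B=\sigma^{-1}(\overline B)$ is irreducible. Thus $\sigma$ is \'etale at the generic point of $B$, and
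\begin{equation}\label{inv}
\tau B=B,\qquad \deg B\geqslant 2,\qquad \mult_{\overline B}\overline D=2\mult_BD.
\end{equation}

{\it Step 2: $\mult_B\Sigma\leqslant n$ for every irreducible $B\subset V$ of codimension $2$.} Suppose not. Then $\overline B=\sigma(B)$ satisfies $\mult_{\overline B}\overline D\geqslant\mult_BD>1$. By Step 1, $B=\sigma^{-1}(\overline B)$ and $\mult_{\overline B}\overline D>2$. As $\deg\overline D=4$, every secant line of $\overline B$ lies in the support of $\overline D$. By our assumption $\overline B$ is not a linear subspace, so its secant lines sweep out at least a divisor. This divisor does not depend on $D_1$, which contradicts the mobility of $\Sigma$.

{\it Step 3: the pair $(\PP,\frac58\overline D)$ is log canonical.} Its boundary has degree $5/2$ and coefficients less than 1. By Lemma 4, (iv), it suffices to consider the generic point of a subvariety $\overline B$ of codimension 2. We may assume that $\mult_{\overline B}\overline D\geqslant 1$, so that (\ref{inv}) holds for $B=\sigma^{-1}(\overline B)$.

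Restrict the base ideal of $\Sigma$ to a general surface germ transversal to $B$. Let $e_1$ be its order and $e_2$ its Samuel multiplicity. By Step 2, $e_1\leqslant n$. Also $e_2\leqslant\deg Z/\deg B\leqslant 4n^2$. By the inequality of Demailly and Pham \cite[Theorem 1.5]{DP}, the log canonical threshold of this ideal is at least
$$
\frac1{e_1}+\frac{e_1}{e_2}\geqslant\frac1{e_1}+\frac{e_1}{4n^2}\geqslant\frac5{4n}.
$$
Since $D_1$ is general and $5/(4n)<1$, the pair $(V,\frac54D)$ is log canonical at the generic point of $B$. As $\tau B=B$, the same holds for $(V,\frac54\tau D)$, and by convexity for $(V,\frac58\sigma^*\overline D)$. Since $\sigma$ is \'etale there, the claim follows.

{\it Step 4.} Let $v=\ord_E$, where $E$ is an exceptional divisor over $V$ with the centre $B$ of codimension $e$. We have to show that $v(\Sigma)\leqslant n(A_V(v)-1)$.

If $e\geqslant 11$, then $\alpha_2,\dots,\alpha_{11}\geqslant 1$. Proposition 3 with $\theta=5/4$ and the inequality (\ref{S60}) give
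$$
\tfrac1nv(\Sigma)\leqslant v(D)\leqslant\tfrac45A_V(v)+\tfrac1{10}(2A_V(v)-10)=A_V(v)-1.
$$
If $e\leqslant 10$, then $V$ is smooth at the generic point of $B$. Suppose that $E$ is a maximal singularity. By \cite[Chapter 2]{P13}, we then have $\mult_B\Sigma>n$ if $e=2$, and $\mult_BZ>4n^2$ if $e\geqslant 3$. The first inequality contradicts Step 2, and the second contradicts Lemma 5. Q.E.D. for Theorem 4.

{\bf Proposition 4.} {\it Let $F$ be a hyperplane section of $V$.

{\rm (i)} For every effective $\QQ$-divisor $D\sim_\QQ H$ on $F$, the pair $(F,D)$ is log canonical.

{\rm (ii)} For every mobile system $\Sigma_F\subset|mH|$, the pair $(F,\frac1m\Sigma_F)$ is canonical.}

{\bf Proof.} Let $G\in|mH|$ be a reduced divisor with $m\geqslant 2$. Then $\frac1m\sigma_*G$ has degree 2 and coefficients $\leqslant 1$. By Lemma 4, (iv), it defines a log canonical pair on $\PP^M$. Apply Proposition 3 to $\frac2mG$ with $\theta=1$, and use (\ref{S60}). We get
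\begin{equation}\label{fib}
\tfrac1mv(G)\leqslant\tfrac35A_F(v)\quad\mbox{for all }v.
\end{equation}

(i) Since $F$ is factorial and $\Pic F=\ZZ H$, by convexity we may assume that $D=\frac1mG$ with $G\in|mH|$ prime. For $m\geqslant 2$ use (\ref{fib}). For $m=1$ the divisor $G$ is the pull back of a hyperplane $\{\ell=0\}$, and the claim is (R3) for $\gb=(\ell^{30})$ and $c=\frac1{30}$.

(ii) We may assume that $m\geqslant 2$. Let $G\in\Sigma_F$ be general and $v=\ord_E$ with $E$ exceptional. If $A_F(v)\geqslant 3$, then $\frac35A_F(v)\leqslant A_F(v)-1$, and (\ref{fib}) suffices. Otherwise $A_F(v)=2$, and by Proposition 1 the centre $B$ of $v$ is not contained in $\Sing F$. So $B$ has codimension 2 and $v=\mult_B$. By Lemma 5, $v(G)\leqslant m$. Q.E.D.

{\bf Proof of Theorem 5.} Let $v=\ord_E$ with $E$ exceptional over $V^+$. If the centre of $v$ dominates $\PP^1$, restrict to a general fibre and apply Proposition 4, (ii). Suppose that the centre lies in a fibre $F$. A general $D_1\in\Sigma^+$ does not contain $F$, and $D_1|_F\sim mH$. By Proposition 4, (i) and inversion of adjunction \cite{Ka}, the pair $(V^+,F+\frac1mD_1)$ is log canonical near $F$. Hence
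$$
\tfrac1mv(\Sigma^+)\leqslant A_{V^+}(v)-v(F)\leqslant A_{V^+}(v)-1.
$$
This proves Theorem 5, and with it Theorem 3. Q.E.D.\vspace{0.3cm}

{\bf 8. Estimates for the codimension.} It remains to prove Theorem 2. The codimension of a subset of $\cF_N$ will mean that of its closure. The first estimate is a form of Teissier's idealistic Bertini theorem \cite{Te}.

{\bf Proposition 5.} {\it For any $N$ and any number $c$, the set $\{f\in\cF_N\mid\kappa(f)\geqslant c\}$ has codimension at least $c$.}

{\bf Proof.} Let ${\cal Z}$ be a smooth affine open subset of a component of the closure of this set. The forms with $\kappa(f)\geqslant c$ are dense in ${\cal Z}$. So it suffices to show that, after shrinking ${\cal Z}$, we have $T_f{\cal Z}\subset H^0(\overline{\gj}_f(2M))$ for all $f\in{\cal Z}$. We may assume that ${\cal Z}\neq\{0\}$.

Let $\Phi$ be the universal form on $\Pi\times{\cal Z}$. Let ${\mathfrak J}$ be the ideal which in affine coordinates $x_i$ on $\Pi$ is generated by $\Phi$ and the $\partial\Phi/\partial x_i$. Take a log resolution $Y$ of ${\mathfrak J}$, and shrink ${\cal Z}$ so that every component $E$ of the divisor defined by ${\mathfrak J}$ dominates ${\cal Z}$. At the generic point of $E$, both $Y$ and $E$ are smooth over ${\cal Z}$. So a vector field $\xi$ on ${\cal Z}$ lifts to a derivation $\delta$ of $\cO_{Y,E}$ that preserves the maximal ideal. Then
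$$
\xi\Phi=\delta\Phi-\sum\delta(x_i)\frac{\partial\Phi}{\partial x_i},\qquad
\ord_E\delta\Phi\geqslant\ord_E\Phi.
$$
Hence $\ord_E\xi\Phi\geqslant\ord_E{\mathfrak J}$ for all $E$, which means that $\xi\Phi$ is integral over ${\mathfrak J}$. Restricting an equation of integral dependence to $\Pi\times\{f\}$, we see that the tangent vector $\xi(f)\in\cF_N$ is integral over $\gj_f$. Q.E.D.

From now on $N\in\{M,M+1\}$. We use two simple remarks. First, if ${\cal C}\subset\cF_N$ is a closed cone and ${\cal L}\subset\cF_N$ is a linear subspace, then
\begin{equation}\label{cone}
\codim{\cal C}\geqslant\dim{\cal L}-\dim({\cal C}\cap{\cal L}).
\end{equation}
Second, let $\gb$ be admissible. The sections of $\gb(59)$ define a free system on the blow up of $\gb$, so $N+1$ general sections generate an ideal with the same integral closure as $\gb$. Rees valuations and log canonicity depend only on the integral closure. Therefore, in (R2) and (R3) it is enough to consider ideals generated by $N+1$ forms of degree 59. They are parameterized by a variety ${\cal G}$ of dimension
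$$
\dim{\cal G}=(N+1)\binom{N+59}{59}.
$$

{\bf Proposition 6.} {\it Let $j=N-59$. The forms violating {\rm (R2)} have codimension at least
$$
\binom{2M+j}{j}-\binom{M+j}{j}-\dim{\cal G}.
$$}

{\bf Proof.} Stratify ${\cal G}$ and pass to finite covers of the strata, so that the ideals have simultaneous log resolutions whose divisors have irreducible fibres. We obtain finitely many families of irreducible smooth projective varieties $E$ with morphisms $E\to\Pi$, over bases of dimension $\leqslant\dim{\cal G}$. Every Rees valuation in (R2) is given by some member $E$ whose image in $\Pi$ has dimension $\geqslant j$. As $E$ is normal, (R2) fails for this valuation exactly when the pull back of $f$ to $E$ is the square of a section of $\cO_E(M)$. This condition is constructible in the pair $(E,f)$. For a fixed $E$ it defines a closed cone ${\cal C}_E\subset\cF_N$. So it suffices to show that $\codim{\cal C}_E\geqslant\binom{2M+j}{j}-\binom{M+j}{j}$.

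Choose a projection $\Pi\dashrightarrow\PP^j$ such that $E$ dominates $\PP^j$, and let ${\cal L}\subset\cF_N$ be the pull back of $\cF_j$. The algebraic closure of $\CC(\PP^j)$ in $\CC(E)$ is a finite extension. Hence only finitely many square classes of $\CC(\PP^j)$ become trivial in $\CC(E)$. So every element of ${\cal C}_E\cap{\cal L}$ is of the form $f_0h^2$, where $f_0$ belongs to a finite set of square-free forms on $\PP^j$, and $h$ is a form on $\PP^j$ of degree $M-\frac12\deg f_0$. Thus $\dim({\cal C}_E\cap{\cal L})\leqslant\binom{M+j}{j}$, and (\ref{cone}) applies. Q.E.D.

{\bf Proposition 7.} {\it The forms violating {\rm (R3)} have codimension at least $b(N-4)-N-\dim{\cal G}$.}

{\bf Proof.} By Proposition 5 for $\PP^{N-3}$, there is a linear subspace ${\cal L}\subset\cF_{N-3}$ of dimension $\geqslant b(N-4)$ such that $\kappa(h)<b(N-4)$ for all non-zero $h\in{\cal L}$. By Lemma 3 with $r=1$, such a form satisfies $\frac12u(h)\leqslant A(u)$ for all valuations $u$ on $\PP^{N-3}$.

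Fix $c$ and $\gb$ as in (R3), with $(\Pi,\gb^c)$ log canonical, and fix a point $p\in\Pi$. Consider the forms $f$ for which $(\Pi,\gb^c+\frac12\{f=0\})$ is not log canonical at $p$. By semicontinuity, together with zero they make a closed cone ${\cal C}$. These conditions are constructible in $(\gb,p,f)$, and $(\gb,p)$ depends on $\dim{\cal G}+N$ parameters. So it suffices to show that $\codim{\cal C}\geqslant b(N-4)$.

Let $\Theta=cG$ for a general $G\in|\gb(59)|$. Then $(\Pi,\Theta)$ is log canonical and $\deg\Theta\leqslant 59/24<3$. Take a general projection $\pi\colon\Pi\dashrightarrow\PP^{N-3}$. Apply (\ref{rel}) to $(1-\varepsilon)\Theta$, whose multiplier ideal is trivial, and let $\varepsilon\to 0$. For all $v$ whose centre contains $p$ we get
$$
c\,v(\gb)\leqslant v(\Theta)\leqslant A(v)-A(v_\pi).
$$
For a non-zero $h\in{\cal L}$ we have $\frac12v(\pi^*h)\leqslant A(v_\pi)$. Adding the two inequalities, we see that ${\cal C}\cap\pi^*{\cal L}=\{0\}$. Now use (\ref{cone}). Q.E.D.

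{\bf Proof of Theorem 2.} Write $\gamma=\gamma(M)$ and $Q=\binom{3M-59}{2M}$. The ratio of $\binom{2M+i}{2M}$ to $\binom{2M+i-1}{2M}$ is at least 3 for $1\leqslant i\leqslant M$, and $b(n+1)\leqslant\frac{27}{4}b(n)$. Therefore
$$
\binom{3M}{M}\geqslant 3^{59}Q\geqslant 3^{70}\gamma,\qquad
b(M-i)\geqslant\frac1{36}\Big(\frac4{27}\Big)^i\binom{3M}{M}.
$$
For $M\geqslant 120$ we have $M+61\leqslant\frac23(3M-59)$ and $60\leqslant M-59\leqslant\frac12(3M-59)$. Hence
$$
N+\dim{\cal G}\leqslant 60\binom{M+61}{60}\leqslant 60\Big(\frac23\Big)^{60}\binom{3M-59}{60}\leqslant\frac Q4.
$$
Also $\binom{M+j}{j}\leqslant\frac12\binom{2M+j}{j}$ for $j=N-59$. By Propositions 5, 6 and 7, the forms violating (R1), (R2) and (R3) have codimension at least
$$
b(M-36)\geqslant\Big(\frac{128}{81}\Big)^{10}\gamma,\qquad
\frac Q2-\frac Q4,\qquad
b(M-4)-\frac Q4\geqslant\frac{3Q}4,
$$
respectively. Each of these numbers exceeds $2\gamma$.

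So for $N\in\{M,M+1\}$ the closure ${\cal B}_N\subset\cF_N$ of the set of non-regular forms is a cone of codimension $\geqslant 2\gamma$, invariant under linear changes of coordinates. Restriction to a hyperplane is a linear surjection $\cF_{M+1}\to\cF_M$, and the hyperplanes form a projective space of dimension $M+1$. Hence the forms whose restriction to some hyperplane lies in ${\cal B}_M$ make a closed cone of codimension at least $2\gamma-(M+1)\geqslant\gamma$. Remove this cone and ${\cal B}_{M+1}$ from $\cF_{M+1}$, and let $\cU\subset\cW$ be the image of what remains. Q.E.D. for Theorem 2, and so for Theorem 1.\vspace{0.3cm}

{\bf 9. Historical remarks.} The rationally connected fibrations of general smooth double spaces of index two and dimension $\geqslant 5$ were described by Pukhlikov in \cite{P10}. The closest predecessor of Theorem 1 is his paper \cite{P19}. The division of the proof into two stages, first on $V$ and then on $V_P$, is taken from these papers, and so is the argument with secant lines in Section 7.

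Codimension estimates for the locus of non-rigid varieties of index one were obtained by Eckl and Pukhlikov \cite{EP14,EP18}. As in \cite{P19}, they come from allowing quadratic singularities of sufficiently high rank, and it was already suggested in \cite{EP14} that such estimates are far from sharp. An estimate of the order of $\dim\cW$ requires points of multiplicity $2M-O(1)$ on $W$, and singular loci of bounded codimension, to be allowed. Proposition 3 takes the place of the local multiplicity inequalities at such points.

Several of the tools above are adapted from other work. General projections were brought into the theory of birational rigidity in \cite{P02} and \cite{dFEM03}. Degeneration to monomial ideals was used to bound log canonical thresholds in \cite{dFEM04}. Nadel vanishing, combined with a count of monomials, is the basis of Zhuang's proof of superrigidity of complete intersections \cite{Zh}, which Liu and Zhuang extended to singular varieties \cite{LZ}. Lemma 4 consists of standard consequences of vanishing and subadditivity; its part (ii) is in the spirit of Esnault and Viehweg \cite{EV}. Replacing a divisor by the multiplier ideal of its multiple is Demailly's method of approximation \cite{De}.

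\begin{thebibliography}{99}\small

\bibitem{CL} F. Call and G. Lyubeznik, A simple proof of Grothendieck's theorem on the parafactoriality of local rings, Contemp. Math. {\bf 159} (1994), 15--18.

\bibitem{Co} A. Corti, Factoring birational maps of threefolds after Sarkisov, J. Algebraic Geom. {\bf 4} (1995), 223--254.

\bibitem{dFEM03} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, Bounds for log canonical thresholds with applications to birational rigidity, Math. Res. Lett. {\bf 10} (2003), 219--236.

\bibitem{dFEM04} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, Multiplicities and log canonical threshold, J. Algebraic Geom. {\bf 13} (2004), 603--615.

\bibitem{De} J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem{DP} J.-P. Demailly and H. H. Pham, A sharp lower bound for the log canonical threshold, Acta Math. {\bf 212} (2014), 1--9; numbering as in arXiv:1201.4086.

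\bibitem{EP14} T. Eckl and A. V. Pukhlikov, On the locus of non-rigid hypersurfaces, arXiv:1210.3715.

\bibitem{EP18} T. Eckl and A. V. Pukhlikov, Effective birational rigidity of Fano double hypersurfaces, arXiv:1812.10980.

\bibitem{EV} H. Esnault and E. Viehweg, Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points, Math. Ann. {\bf 263} (1983), 75--86.

\bibitem{Fe} U. Feige, On sums of independent random variables with unbounded variance and estimating the average degree in a graph, SIAM J. Comput. {\bf 35} (2006), 964--984.

\bibitem{Gr} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, Pacific J. Math. {\bf 10} (1960), 1257--1261.

\bibitem{Ka} M. Kawakita, Inversion of adjunction on log canonicity, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem{La} R. Lazarsfeld, Positivity in Algebraic Geometry II, Springer, 2004.

\bibitem{LZ} Y. Liu and Z. Zhuang, Birational superrigidity and K-stability of singular Fano complete intersections, Int. Math. Res. Not. (2021), 384--403.

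\bibitem{Ma} K. Matsuki, Introduction to the Mori Program, Springer, 2002.

\bibitem{P02} A. V. Pukhlikov, Birationally rigid Fano hypersurfaces, Izv. Math. {\bf 66} (2002), 1243--1269.

\bibitem{P10} A. V. Pukhlikov, Birational geometry of Fano double spaces of index two, Izv. Math. {\bf 74} (2010); arXiv:0812.3863.

\bibitem{P13} A. V. Pukhlikov, Birationally Rigid Varieties, Math. Surveys Monogr. {\bf 190}, AMS, 2013.

\bibitem{P19} A. V. Pukhlikov, Birational geometry of singular Fano double spaces of index two, arXiv:1912.04817.

\bibitem{Te} B. Teissier, The hunting of invariants in the geometry of discriminants, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 565--678.

\bibitem{Zh} Z. Zhuang, Birational superrigidity and K-stability of Fano complete intersections of index 1, Duke Math. J. {\bf 169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
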